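\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ea}{\mathcal{E}_a}
\newcommand{\Bb}{\mathcal{B}(b)}
\newcommand{\rr}{\tilde r_{\varepsilon,\sigma}}
\newcommand{\qed}{\hfill$\Box$}

\title{Minimax Goodness-of-Fit Testing with Partially Unknown Operators:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study goodness-of-fit testing in a Gaussian sequence model whose singular values are observed with noise. Marteau and Sapatinas bounded the minimax separation radius over ellipsoids from above and from below, using a test that needs no information on the singular values. We give a short, self-contained proof of their theorem which keeps this feature and lowers the constants in the upper bound. The test statistic is divided by an observable scale, and both error probabilities then follow from one Gaussian Laplace transform and Markov's inequality. We also make explicit a regularity condition used in the original proof, and show that without it the two bounds can contradict each other.
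\end{abstract}

\section{Introduction}

The observations in this paper come from the Gaussian sequence model
\begin{equation}\label{model}
\begin{cases}
Y_j=b_j\theta_j+\varepsilon\,\xi_j, & j\in\N,\\
X_j=b_j+\sigma\,\eta_j, & j\in\N,
\end{cases}
\end{equation}
where $\N=\{1,2,\dots\}$, all the $\xi_j$ and $\eta_j$ are independent standard Gaussian variables, and the noise levels $\varepsilon,\sigma>0$ are known. Neither the signal $\theta\in l^2(\N)$ nor the positive sequence $b$ is known. We write $\Prob_{\theta,b}$ for the law of $(Y,X)$. The model describes a linear inverse problem in which the singular functions of the operator are available, while its singular values $b_j$ have to be measured. The task is to decide whether $\theta$ equals a given $\theta_0$.

For known $b$, minimax testing is treated in \cite{Baraud,IS,ISS,LLM}. For noisy $b$, estimation is treated in \cite{CH,JS}, and the first testing result is Theorem 2.1 of Marteau and Sapatinas \cite{MS}. Their upper bound is attained by a test that does not depend on $b$. To prove it, they stop the series at a random index, locate this index between two deterministic ones, expand $b_j/X_j$ by Taylor's formula, and compare conditional quantiles of weighted non-central $\chi^2$ variables. For the lower bound they put a Gaussian prior on a singular value in an auxiliary model with $\varepsilon=0$, and return to (\ref{model}) by randomization.

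Two later works obtain rates without logarithmic factors when $b$ is \emph{known up to constants}. Kroll \cite{Kroll} clones the sample $X$ and bounds the risk of an estimator of $\|\theta-\theta_0\|^2$. Schluttenhofer and Johannes \cite{SJ} have the shortest argument we know of. They apply $\chi^2$ quantile bounds, derived from \cite{Birge}, to the variables $Y_j-\theta_{j,0}X_j$ with deterministic weights. Neither argument gives the bound of \cite{MS} for a test that ignores $b$. The aggregated test of \cite{SJ} does adapt to $b$, but it pays an iterated logarithm, also in the term involving $\varepsilon$.

Our aim is to prove the theorem of \cite{MS}, with a test that ignores $b$, by fewer means than any of these arguments. The starting point is that the error made by dividing by $X_j$ instead of $b_j$ factorizes:
\begin{equation}\label{idea}
\sum_{j=1}^D\Big(\frac{b_j}{X_j}-1\Big)^2\theta_j^2
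=\sum_{j=1}^D\frac{\sigma^2\eta_j^2\theta_j^2}{X_j^2}
\le\Big(\max_{j\le D}\frac{\sigma^2}{a_j^2X_j^2}\Big)\sum_{j\in\N}a_j^2\theta_j^2\eta_j^2 .
\end{equation}
The first factor is observed. The second does not depend on $D$ or $b$, and has bounded exponential moments when $\theta$ ranges over an ellipsoid with weights $a_j$. We therefore include the first factor in the scale by which the statistic is divided. No threshold on $X_j$, expansion, sample splitting or quantile bound is needed. The lower bounds are proved directly in (\ref{model}).

Several ingredients are borrowed. The plug-in statistic, and the choice of dimension by minimizing an empirical bound, come from \cite{MS}. The estimate of the Laplace transform is the usual one of \cite{LM,Birge}, and placing a random scale in the exponent is a familiar device for self-normalized sums \cite{PLS}. The mixture over signs is that of \cite{IS,Baraud,LLM}. The two-point construction with equal images is known from estimation \cite{Neumann,JS}. What we add is the use of (\ref{idea}) as an observable scale, and the resulting Lemma \ref{lem:key}.

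Section \ref{s:setting} states the theorem. Section \ref{s:upper} presents the test and its properties, and Section \ref{s:lower} the lower bounds. Section \ref{s:remarks} contains closing comments, and Section \ref{s:proofs} the proofs. We write $x\wedge y=\min(x,y)$ and $x\vee y=\max(x,y)$. The symbols $\lesssim$ and $\sim$ denote inequality and equality up to constant factors.

\section{Minimax Goodness-of-Fit Testing}\label{s:setting}

\subsection{The Statistical Setting}

As in \cite{MS}, the sequence $b$ is non-increasing, and $a$ is a positive non-decreasing sequence tending to infinity. Given constants $0<C_0\le1\le C_1$, put
\begin{gather*}
\Ea=\Big\{\theta:\ \sum_{j\in\N}a_j^2\theta_j^2\le1\Big\},\qquad
\Theta_a(r)=\{\delta\in\Ea:\ \|\delta\|\ge r\},\\
\Bb=\{\bar b:\ C_0b_j\le\bar b_j\le C_1b_j\text{ for all }j\}.
\end{gather*}
For a known non-zero $\theta_0\in\Ea$, the problem is
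\[
H_0:\ \theta=\theta_0\qquad\text{versus}\qquad H_1:\ \theta-\theta_0\in\Theta_a(r).
\]
A test $\Psi$ is a $\{0,1\}$-valued function of $(Y,X)$, and rejects $H_0$ when $\Psi=1$. Fix $\alpha,\beta\in\,]0,1[$.

\begin{definition}\label{def}
A test $\Psi$ has level $\alpha$ if $\Prob_{\theta_0,\bar b}(\Psi=1)\le\alpha$ for all $\bar b\in\Bb$. Its separation radius, and the minimax separation radius, are
\[
r(\Psi)=\inf\Big\{r>0:\sup_{\theta-\theta_0\in\Theta_a(r)}\Prob_{\theta,b}(\Psi=0)\le\beta\Big\},
\qquad
\rr=\sup_{\theta_0\in\Ea\setminus\{0\}}\ \inf_{\Psi\text{ of level }\alpha}r(\Psi).
\]
\end{definition}

\begin{remark}\label{rem:conv}{\rm
In \cite{MS} the singular values are held fixed in Section 2 and vary over $\Bb$ in Section 4.1. Definition \ref{def} provides one quantity for which both bounds hold. Section \ref{s:compl} shows that our proofs also give each bound under the convention that \cite{MS} uses for it.}
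\end{remark}

\subsection{Summary of the Results}

We keep the bandwidths of \cite{MS}. Let $\kappa\ge e$ (the value used there is $5(\pi^2/2+2)$), and set
\begin{gather*}
h_{0,j}=18\sqrt{\ln(\kappa j^2/\alpha)}+\sqrt{2\ln(10/\alpha)},\qquad h_{1,j}=16\sqrt{\ln(\kappa j^2/\alpha)},\\
M_0=\inf\{j:\ b_j\le\sigma h_{0,j}\}-1,\qquad M_1=\inf\{j:\ b_j\le\sigma h_{1,j}\}.
\end{gather*}
Note that $M_0<M_1<\infty$. When $\gamma:=1-\alpha-\beta>0$, set also
\begin{gather*}
C_{\alpha,\beta}=\ln(1+4\gamma^2),\qquad G_D=\Prob(C_0b_D\le b_D+\sigma\eta_D\le C_1b_D),\\
M_2=\sup\big\{D:\ C_{\alpha,\beta}\,\sigma b_D^{-1}\le2\ \text{ and }\ G_D\ge(1+4\gamma^2)^{-1/2}\big\}.
\end{gather*}
Since $b$ is non-increasing, both conditions hold for every $D\le M_2$. A maximum over $D\le M_2$ is $0$ if no $D$ qualifies, and is a supremum if $M_2=\infty$. Finally, we shall refer to the condition
\begin{equation}\label{A}\tag{A}
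\text{for some }K>0,\qquad (a_jb_j)^{-2}\le K\big[1\vee(a_Db_D)^{-2}\big]\quad\text{whenever }j\le D.
\end{equation}

\begin{thm}\label{main}
$(i)$ Let $\alpha\le\beta$, assume {\rm(\ref{A})}, and put $\tilde C(\alpha,\beta)=16\ln(8/(\alpha\beta))$. There is an explicit $\sigma_0\in\,]0,1[$ such that, for $0<\sigma\le\sigma_0$ and all $\varepsilon>0$,
\[
\rr^2\le\inf_{D\in\N}\left[\tilde C(\alpha,\beta)\,\varepsilon^2\sqrt{\sum_{j=1}^{D\wedge M_1}b_j^{-4}}
+2\Big[\sigma^2\ln^{3/2}(1/\sigma)\vee a_{D\wedge M_0}^{-2}\Big]\right].
\]
This bound is achieved by a test that does not depend on $b$, $C_0$, $C_1$ or $K$.

$(ii)$ Let $\alpha+\beta<1$ and put $c_{\alpha,\beta}=(2C_{\alpha,\beta})^{1/2}$. For all $\varepsilon,\sigma>0$,
\[
\rr^2\ge\left\{\frac{C_{\alpha,\beta}^2}{16}\,\sigma^2\max_{1\le D\le M_2}\big[b_D^{-2}a_D^{-2}\big]\right\}
\vee\left\{\sup_{D\in\N}\left[c_{\alpha,\beta}\,\varepsilon^2\sqrt{\sum_{j=1}^Db_j^{-4}}\wedge a_D^{-2}\right]\right\}.
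\]
\end{thm}

This is Theorem 2.1 of \cite{MS}, with the factor $2$ in place of $7+4\sqrt{\ln(2/\alpha)}$. Our $\tilde C(\alpha,\beta)$ is at most $32\ln(2/\alpha)+16\ln2$, which is smaller than theirs, and $C_{\alpha,\beta}$ is the same. The constant $c_{\alpha,\beta}$ is that of \cite[Proposition 1]{LLM}; it is quoted in \cite{MS} with the exponent $1/4$, on which see Section \ref{s:compl}. The restriction $\alpha+\beta<1$ is that of \cite[Propositions 4.1 and 4.2]{MS}.

\begin{remark}\label{rem:A}{\rm
Condition (\ref{A}) is not displayed in the theorem of \cite{MS}, but is used in its proof. Lemma 6.3 there treats the case where $(a_jb_j)^{-1}$ is bounded, and a second case in which its maximum over $j\le D$ is replaced by its value at $D$. Both cases satisfy (\ref{A}), as do all four examples of \cite{MS}. The condition cannot simply be dropped: Section \ref{s:compl} gives monotone sequences for which $(i)$ and $(ii)$ are incompatible. Proposition \ref{prop:power} below is the form of $(i)$ that holds without (\ref{A}).}
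\end{remark}

\section{Upper Bound on the Minimax Separation Radius}\label{s:upper}

\subsection{A Self-Normalized Cut-Off Test}

Let $L=\ln(8/(\alpha\beta))$. For a sequence $u$ with non-zero terms, define
\[
V_D(u)=\varepsilon^2\sqrt{\sum_{j=1}^Du_j^{-4}},\qquad
W_D(u)=\max_{j\le D}\frac{\sigma^2}{a_j^2u_j^2},\qquad
R_D(u)=4V_D(u)+8W_D(u).
\]
Let $\hat D$ be the smallest minimizer over $\N$ of $3LR_D(X)+a_{D+1}^{-2}$, and write $\hat R=R_{\hat D}(X)$. The test is
\begin{equation}\label{test}
\Psi^\star=\mathbf 1\big\{T>\hat R\ln(2/\alpha)\big\},\qquad
T=\sum_{j=1}^{\hat D}\left[\Big(\frac{Y_j}{X_j}-\theta_{j,0}\Big)^2-\frac{\varepsilon^2}{X_j^2}\right].
\end{equation}
It is almost surely well defined when $b$ is bounded. Indeed, no $X_j$ vanishes and $X$ has a bounded subsequence, so that $V_D(X)\to\infty$. A small $|X_j|$ makes $R_D(X)$ large for all $D\ge j$, so the minimization avoids such coordinates by itself.

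\begin{proposition}\label{prop:level}
For every bounded positive sequence $b$ and all $\varepsilon,\sigma>0$, we have $\Prob_{\theta_0,b}(\Psi^\star=1)\le\alpha$. In particular, $\Psi^\star$ has level $\alpha$.
\end{proposition}

\subsection{A Non-Asymptotic Upper Bound}

\begin{proposition}\label{prop:power}
Let $\alpha\le\beta$. For every bounded positive sequence $b$ and all $\varepsilon,\sigma>0$ such that $M_0\ge1$,
\begin{equation}\label{oracle}
r^2(\Psi^\star)\le\min_{1\le D\le M_0}\Big[16L\,V_D(b)+32L\,W_D(b)+a_{D+1}^{-2}\Big].
\end{equation}
\end{proposition}

Both propositions are proved in Section \ref{s:pupper}. Item $(i)$ of Theorem \ref{main} is deduced there by bounding $W_D(b)$ with (\ref{A}).

\begin{remark}\label{rem:sharp}{\rm
Suppose that $h_{0,j}\lesssim a_jb_j$. This holds when $(a_j,b_j)\sim(e^{sj},j^{-t})$, and when $(a_j,b_j)\sim(j^s,j^{-t})$ or $(e^{sj},e^{-tj})$ with $s>t$. Then $W_D(b)\lesssim\sigma^2$, and also $a_{M_0+1}^{-2}\lesssim\sigma^2$ because $b_{M_0+1}\le\sigma h_{0,M_0+1}$. Hence (\ref{oracle}) gives
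\[
r^2(\Psi^\star)\lesssim\sigma^2+\min_{D\in\N}\big[V_D(b)+a_{D+1}^{-2}\big].
\]
At the last $D$ with $V_D(b)\le a_D^{-2}$, both terms in the bracket are at most $\sup_k[V_k(b)\wedge a_k^{-2}]$. For small noise levels and $C_0<1<C_1$, this matches item $(ii)$ with no logarithmic loss.}
\end{remark}

\section{Lower Bounds on the Minimax Separation Radius}\label{s:lower}

Each noise level contributes one term to item $(ii)$ of Theorem \ref{main}, which is the conjunction of the next two statements. Both assume $\alpha+\beta<1$ and hold for all $\varepsilon,\sigma>0$. Their proofs are in Section \ref{s:plower}.

\begin{proposition}\label{prop:sigma}
For every $D\le M_2$, we have $\rr\ge C_{\alpha,\beta}\,\sigma/(4a_Db_D)$.
\end{proposition}

\begin{proposition}\label{prop:eps}
For every $D\in\N$, we have $\rr^2\ge c_{\alpha,\beta}V_D(b)\wedge a_D^{-2}$.
\end{proposition}

\section{Concluding Remarks}\label{s:remarks}

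The level of $\Psi^\star$ requires no information on the accuracy of $X$ as an estimate of $b$. The bandwidth $M_0$ enters only through one union bound in the study of the power, and $M_1$ plays no role. Two questions remain.
\begin{itemize}
\item \textbf{Logarithmic factors:} Kroll \cite{Kroll} asks whether they are unavoidable for tests that ignore $b$. By Remark \ref{rem:sharp} they are not when the smoothness exceeds the ill-posedness. We do not settle the other cases.
\item \textbf{Unknown smoothness:} like the test of \cite{MS}, the test (\ref{test}) uses the sequence $a$.
\end{itemize}

\section{Appendix: Proofs}\label{s:proofs}

\subsection{An Exponential Moment Lemma}

\begin{lemma}\label{lem:key}
Let $b$ be bounded and positive, and let $\theta_0$ and $\delta=\theta-\theta_0$ belong to $\Ea$. Then
\[
\E_{\theta_0,b}\exp\big(T/\hat R\big)\le2
\qquad\text{and}\qquad
\E_{\theta,b}\exp\bigg(\Big[\frac13\sum_{j=1}^{\hat D}\delta_j^2-T\Big]\Big/\hat R\bigg)\le2 .
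\]
\end{lemma}

\noindent\textsc{Proof.} If $Z\sim\mathcal N(\nu,v^2)$ and $w=2\lambda v^2$ satisfies $|w|\le1/2$, then
\begin{equation}\label{laplace}
\E\,e^{\lambda(Z^2-v^2)}=\frac{e^{-w/2}}{\sqrt{1-w}}\exp\Big(\frac{\lambda\nu^2}{1-w}\Big)
\le\exp\Big(\frac{w^2}{2}+\frac{\lambda\nu^2}{1-w}\Big),
\end{equation}
because $-\ln(1-w)-w\le w^2$. Condition on $X$, which fixes $\eta$, $\hat D$ and $\hat R$. Since $b_j=X_j-\sigma\eta_j$, the variables $Y_j/X_j-\theta_{j,0}$ are then independent and Gaussian, with variances $\varepsilon^2X_j^{-2}$ and means
\[
\nu_j=\delta_j-\zeta_j,\qquad\text{where}\quad\zeta_j=\sigma\eta_j\theta_j/X_j .
\]
Apply (\ref{laplace}) to each of them with $\lambda=\pm1/\hat R$. As $\hat R\ge4V_{\hat D}(X)$, we have $\sum_{j\le\hat D}w_j^2\le1/4$. In particular $1/(1-w_j)\in[2/3,2]$, and so
\begin{equation}\label{cond}
\E\big(e^{T/\hat R}\mid X\big)\le\exp\Big(\frac18+\frac{2}{\hat R}\sum_{j\le\hat D}\nu_j^2\Big),\qquad
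\E\big(e^{-T/\hat R}\mid X\big)\le\exp\Big(\frac18-\frac{2}{3\hat R}\sum_{j\le\hat D}\nu_j^2\Big).
\end{equation}
As $\hat R\ge8W_{\hat D}(X)$, inequality (\ref{idea}) gives
\[
\sum_{j\le\hat D}\zeta_j^2\le\frac{\hat R\,S}{8},\qquad\text{where}\quad S=\sum_{j\in\N}a_j^2\theta_j^2\eta_j^2 .
\]
With $q=\sum_ja_j^2\theta_j^2$ and $0\le2tq<1$, we have $\E\,e^{tS}=\prod_j(1-2ta_j^2\theta_j^2)^{-1/2}\le(1-2tq)^{-1/2}$.

If $\theta=\theta_0$, then $\nu_j=-\zeta_j$ and $q\le1$. By (\ref{cond}), the first expectation in the lemma is at most $e^{1/8}\E\,e^{S/4}\le e^{1/8}\sqrt2<2$. In general, $\nu_j^2\ge\delta_j^2/2-\zeta_j^2$ and $q\le4$. By (\ref{cond}), the second expectation is at most $e^{1/8}\E\,e^{S/12}\le e^{1/8}\sqrt3<2$.\qed

\subsection{Non-Asymptotic Upper Bounds}\label{s:pupper}

\noindent\textsc{Proof of Proposition \ref{prop:level}.} Apply Markov's inequality to the first bound of Lemma \ref{lem:key}.\qed

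\medskip
\noindent\textsc{Proof of Proposition \ref{prop:power}.} Let $\delta=\theta-\theta_0\in\Ea$, and consider the events
\[
\Omega_1=\Big\{\frac13\sum_{j\le\hat D}\delta_j^2\le T+\hat R\ln(4/\beta)\Big\},\qquad
\Omega_2=\Big\{X_j\ge\frac89\,b_j\ \text{ for all }j\le M_0\Big\}.
\]
Lemma \ref{lem:key} and Markov's inequality give $\Prob_{\theta,b}(\Omega_1^c)\le\beta/2$. For $j\le M_0$ we have $b_j/(9\sigma)>2\sqrt{\ln(\kappa j^2/\alpha)}$. The bound $\Prob(\eta_j<-x)\le e^{-x^2/2}$ then gives
\[
\Prob_{\theta,b}(\Omega_2^c)\le\sum_{j\in\N}\Big(\frac{\alpha}{\kappa j^2}\Big)^2\le\frac\beta2 .
\]
On $\Omega_1\cap\Omega_2\cap\{\Psi^\star=0\}$, for every $D\le M_0$,
\[
\|\delta\|^2\le\sum_{j\le\hat D}\delta_j^2+a_{\hat D+1}^{-2}
\le3L\hat R+a_{\hat D+1}^{-2}
\le3LR_D(X)+a_{D+1}^{-2}
\le4LR_D(b)+a_{D+1}^{-2}.
\]
The four steps use, in order, $\delta\in\Ea$; the events $\Omega_1$ and $\{\Psi^\star=0\}$; the definition of $\hat D$; and $\Omega_2$ together with $(9/8)^2<4/3$. If $\|\delta\|^2$ exceeds the right-hand side of (\ref{oracle}), the intersection is therefore empty, and $\Prob_{\theta,b}(\Psi^\star=0)\le\beta$.\qed

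\medskip
\noindent\textsc{Proof of Theorem \ref{main}$(i)$.} Let $J$ be the first index with $h_{0,J}^2\ge32LK$, and put
\[
K'=32L\Big[K\vee\max_{j\le J}(a_jb_j)^{-2}\Big],\qquad
\sigma_0=\exp\big(-(K')^{2/3}\big)\wedge\frac{b_1}{2h_{0,1}} .
\]
For $\sigma\le\sigma_0$ we have $M_0\ge1$ and $K'\le\ln^{3/2}(1/\sigma)$. If $D\le J$, then $32LW_D(b)\le K'\sigma^2$. If $J<D\le M_0$, then $\sigma/b_D\le1/h_{0,J}$, and (\ref{A}) gives $32LW_D(b)\le K'\sigma^2\vee a_D^{-2}$. Thus, for every $D\le M_0$,
\[
32LW_D(b)+a_{D+1}^{-2}\le2\big[\sigma^2\ln^{3/2}(1/\sigma)\vee a_D^{-2}\big].
\]
For arbitrary $D\in\N$, use (\ref{oracle}) at $D\wedge M_0$ and note that $V_{D\wedge M_0}(b)\le V_{D\wedge M_1}(b)$. The bound obtained does not depend on $\theta_0$, and $\Psi^\star$ has level $\alpha$.\qed

\subsection{Non-Asymptotic Lower Bounds}\label{s:plower}

Write $C=C_{\alpha,\beta}$, so that $0<C<\ln5$. Both proofs use the classical second moment bound. Let $\Psi$ have level $\alpha$, let $P=\Prob_{\theta_0,\bar b}$ with $\bar b\in\Bb$, and let $Q$ be an average of laws $\Prob_{\theta,b}$ with $\theta-\theta_0\in\Theta_a(r)$. If
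\begin{equation}\label{chi}
\E_P\big[(dQ/dP)^2\big]<e^C=1+4\gamma^2,
\end{equation}
then the Cauchy--Schwarz inequality gives $Q(\Psi=0)\ge1-\alpha-\frac12\E_P|dQ/dP-1|>1-\alpha-\gamma=\beta$. Hence (\ref{chi}) implies $\rr\ge r$.

\medskip
\noindent\textsc{Proof of Proposition \ref{prop:sigma}.} Let $x=C\sigma/(4b_D)$, which is at most $1/2$ since $D\le M_2$. Bounding the Gaussian density in $G_D$ by its maximum, we get
\begin{equation}\label{width}
(C_1-C_0)\,b_D\ge\sigma\sqrt{2\pi}\,G_D\ge\sigma\sqrt{2\pi/5}>C\sigma/2=2xb_D .
\end{equation}
So one of the numbers $1\pm x$, say $\mu$, lies in $[C_0,C_1]$. Let $\theta_0$ have the single non-zero coordinate $\theta_{D,0}=a_D^{-1}$, and let $\theta=\mu\theta_0$. Let $\bar b$ be $b$ with $b_D$ replaced by $\mu b_D$. Then $\bar b\in\Bb$, $\theta-\theta_0\in\Theta_a(x/a_D)$, and $\bar b_j\theta_{j,0}=b_j\theta_j$ for all $j$. The laws $P=\Prob_{\theta_0,\bar b}$ and $Q=\Prob_{\theta,b}$ thus differ only in the mean of $X_D$, by $xb_D=C\sigma/4$. The left-hand side of (\ref{chi}) equals $e^{C^2/16}<e^C$, so $\rr\ge x/a_D$.\qed

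\medskip
\noindent\textsc{Proof of Proposition \ref{prop:eps}.} Take any non-zero $\theta_0\in\Ea$ and $P=\Prob_{\theta_0,b}$. Put
\[
r^2=c_{\alpha,\beta}V_D(b)\wedge a_D^{-2},\qquad
d_j=r\,b_j^{-2}\Big(\sum_{k\le D}b_k^{-4}\Big)^{-1/2}\quad(j\le D).
\]
The $2^D$ sequences $\delta=(\pm d_1,\dots,\pm d_D,0,\dots)$ have norm $r\le a_D^{-1}$, so they lie in $\Theta_a(r)$. Let $Q$ be the average of the laws $\Prob_{\theta_0+\delta,b}$, and let $m_j=b_jd_j/\varepsilon$. Under $P$, we have $dQ/dP=\prod_{j\le D}e^{-m_j^2/2}\cosh(m_j\xi_j)$. Since $\cosh y<e^{y^2/2}$ for $y\ne0$,
\[
\E_P\big[(dQ/dP)^2\big]=\prod_{j\le D}\cosh(m_j^2)
<\exp\Big(\frac12\sum_{j\le D}m_j^4\Big)=\exp\Big(\frac{r^4}{2V_D(b)^2}\Big)\le e^C .
\]
This is (\ref{chi}), and the proof of Theorem \ref{main} is complete.\qed

\subsection{Complements on the Statement}\label{s:compl}

This section supports the comments of Section \ref{s:setting}. It is not used in the proofs above.

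\paragraph{Condition (\ref{A}) cannot be dropped.}
Let $C_0<1<C_1$, $\alpha\le\beta<1-\alpha$, and
\[
a_j=\lfloor j/2\rfloor!\,,\qquad b_j=(\lceil j/2\rceil!)^{-2},\qquad\sigma=k^{-1/2}(k!)^{-2}.
\]
Here $(a_jb_j)^{-1}\to\infty$, but not monotonically. For $j\le2k$ we have $b_j/\sigma\ge\sqrt k$, while $h_{0,j}=O(\sqrt{\ln k})$. Hence $M_0,M_2\ge2k$ for large $k$. With $D=2k$ and $\varepsilon$ small enough, the bound in $(i)$ is $O((k!)^{-2})$. With $D=2k-1$, the bound in $(ii)$ is at least $(C^2/16)\,k\,(k!)^{-2}$. The two are incompatible for large $k$, whatever the constants and however $\rr$ is defined.

\paragraph{Other conventions for the radius.}
\begin{itemize}
\item Suppose both errors are evaluated at $b$ alone, as in Section 2 of \cite{MS}. A test may then use $b$. In (\ref{test}), replace $X$ by $b$ and $W_D$ by $0$. In the proofs above, $\zeta_j=0$ and $\Omega_2$ is not needed, so the squared radius is at most $\min_D[12LV_D(b)+a_{D+1}^{-2}]$. This gives the inequality in $(i)$ without (\ref{A}). It also tends to $0$ with $\varepsilon$, so the first term in $(ii)$ requires the singular values to vary.
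\item Suppose the level is required at $b$ alone and the singular values range over $\Bb$ under $H_1$, as in Section 4.1 of \cite{MS}. Then $(ii)$ holds with the same constants. The proof of Proposition \ref{prop:eps} is unchanged. For Proposition \ref{prop:sigma}, the two numbers $b_D/(1\pm x)$ differ by at most $\frac83xb_D<\frac23\sigma\ln5<\sigma\sqrt{2\pi/5}$. By (\ref{width}), one of them, $b_D/\mu$, lies in $[C_0b_D,C_1b_D]$. Take it as $\bar b_D$, with $P=\Prob_{\theta_0,b}$ and $Q=\Prob_{\mu\theta_0,\bar b}$. The mean of $X_D$ moves by at most $2xb_D=C\sigma/2$, and $e^{C^2/4}<e^C$.
\item Suppose both errors are uniform over $\Bb$. Then $(ii)$ holds a fortiori. Applying Proposition \ref{prop:power} to each $\bar b\in\Bb$ gives (\ref{oracle}) with $C_0b$ in place of $b$, also in the definition of $M_0$.
\end{itemize}

\paragraph{The constant $c_{\alpha,\beta}$.}
Our value $(2C)^{1/2}$ is at least the value $(2C)^{1/4}$ printed in \cite{MS} when $\alpha+\beta\le0.59$. The printed value cannot hold for all $\alpha,\beta$. As $\alpha=\beta\uparrow1/2$ it is of order $\gamma^{1/2}$. However, the two-sided Gaussian test based on $Y_1-\theta_{1,0}X_1$ has exact size $\alpha$, and its power grows quadratically near $H_0$. Its squared radius is thus at most $O(\gamma)(\varepsilon^2+\sigma^2a_1^{-2})b_1^{-2}+a_2^{-2}$, where $\sigma$ and $a_2^{-1}$ can be arbitrarily small. The same test shows that $\rr=0$ when $\alpha+\beta\ge1$.

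\end{document}
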